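\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[The Douglas question for harmonic symbols]{The Douglas question for harmonic symbols on the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a harmonic polynomial with no zeros on the closed unit disk whose Toeplitz operator on the Bergman space has a nontrivial kernel. Hence the Douglas question on the Bergman space has a negative answer for harmonic symbols. The values of the polynomial can be confined to a sector of any opening larger than $\pi$, and this threshold is sharp. We also show that the answer is affirmative for the symbols $\overline{z}+h$ with $h$ an arbitrary bounded analytic function. Both results hold on every standard weighted Bergman space.
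\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the open unit disk, $\TT$ its boundary, and $dA$ the area measure with $A(\DD)=1$. For $\alpha>-1$ put $dA_\alpha=(\alpha+1)(1-|z|^2)^\alpha dA$. The weighted Bergman space $A^2_\alpha$ consists of the analytic functions in $L^2(\DD,dA_\alpha)$, and $A^2_0$ is the classical Bergman space $L_a^2$. If $P$ denotes the orthogonal projection onto $A^2_\alpha$, the Toeplitz operator with symbol $\varphi\in L^\infty(\DD)$ is
$$T_\varphi f=P(\varphi f),\qquad f\in A^2_\alpha .$$
The reproducing kernel of $A^2_\alpha$ is $K_w(z)=(1-\overline{w}z)^{-(\alpha+2)}$, and the Berezin transform of $\varphi$ is
$$\widetilde{\varphi}(w)=\frac{\langle T_\varphi K_w,K_w\rangle}{\|K_w\|^2},\qquad w\in\DD .$$
See \cite{Zhu} for background.

Douglas \cite{Dou} asked whether a Toeplitz operator on the Hardy space must be invertible when the Poisson integral of its symbol is bounded away from zero. This is true for continuous symbols, but Wolff \cite{Wol} showed that it fails for bounded ones. On the Bergman space the Berezin transform takes the place of the Poisson integral, and Zhao and Zheng \cite{ZZ1} found a radial counterexample, which is not harmonic. A bounded harmonic function equals its own Berezin transform, so the central remaining case reads as follows.

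\begin{ques}\label{Q}
Let $\varphi$ be a bounded harmonic function on $\DD$ with $\inf_{\DD}|\varphi|>0$. Must $T_\varphi$ be invertible on $L_a^2$?
\end{ques}

The known results on Question \ref{Q} are affirmative answers for special classes. McDonald and Sundberg \cite{MS} settled real-valued symbols. Symbols $\overline{z}+p$, with $p$ an analytic polynomial, were treated by Zhao and Zheng \cite{ZZ} for $\deg p\leqslant 1$, by Guo, Zhao and Zheng \cite{GZZ} for $\deg p\leqslant 2$, and by Guan and Zhao \cite{GZ} for real coefficients. Yoneda \cite{Yo} handled $ag+b\overline{g}$ with $g$ in the algebra $H^\infty$ of bounded analytic functions, and Cui, Lu, Yang and Zu \cite{CLYZ} handled $\overline{z}^m+az^m+b$. Zhao and Zheng \cite{ZZ1} proved invertibility when $\inf|\varphi|/\sup|\varphi|$ is close enough to $1$. The work closest to ours is that of Wang and Zhao \cite{WZ}. They answered Question \ref{Q} affirmatively for $\overline{z}+h$ with $h$ in the disk algebra, and recorded the general case as open.

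In this paper we settle Question \ref{Q}. Theorem \ref{Negative} shows that the answer is negative on every $A^2_\alpha$, already for harmonic polynomials. No such polynomial exists on the Hardy space. Corollary \ref{NotFredholm} shows that, under the hypothesis of Question \ref{Q}, $T_\varphi$ need not even be semi-Fredholm. In the positive direction, Theorem \ref{Positive} extends the theorem of Wang and Zhao to all $h\in H^\infty$ and all $\alpha>-1$. Its proof rests on their idea of maximizing a weighted modulus of an analytic function. The counterexample uses a different method, which gives no bound on the degree of the polynomial.

\section{Preliminaries}

Fix $\alpha>-1$. Norms and inner products of functions are those of $L^2(\DD,dA_\alpha)$ unless indicated otherwise. The monomials are orthogonal, with $\|z^k\|^2=k!\,\Gamma(\alpha+2)/\Gamma(k+\alpha+2)$. Consequently
\begin{equation}\label{basic}
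T_{\overline{z}}z^k=\frac{k}{k+\alpha+1}z^{k-1},\qquad
T_{\overline{g}}1=\overline{g(0)},\qquad
T_{\overline{g}}z=\overline{g(0)}\,z+\frac{\overline{g'(0)}}{\alpha+2}
\end{equation}
for $g\in H^\infty$. The first lemma is well known; see \cite{StrZ} for $\alpha=0$.

\begin{lem}\label{Fredholm}
The operator $T_{1-|z|^2}$ is compact. If $\varphi$ is continuous and has no zeros on $\overline{\DD}$, then $T_\varphi$ is Fredholm of index $0$.
\end{lem}

\begin{proof}
The operator $T_z$ is a weighted shift whose weights tend to $1$. Hence $T_{1-|z|^2}=I-T_z^*T_z$ and $I-T_zT_z^*$ are compact. Since $T_{\overline{z}^jz^k}=T_z^{*j}T_z^k$, the operator $T_\phi T_\psi-T_{\phi\psi}$ is compact when $\phi,\psi$ are polynomials in $z,\overline{z}$, and by approximation when $\phi,\psi\in C(\overline{\DD})$. Thus $T_{1/\varphi}$ inverts $T_\varphi$ modulo compact operators. The symbols $\varphi(tz)$, $0\leqslant t\leqslant 1$, give a norm-continuous path of Fredholm operators from $\varphi(0)I$ to $T_\varphi$.
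\end{proof}

We also need Mergelyan's theorem.

\begin{lem}[{\cite[Theorem 20.5]{Rud}}]\label{Mergelyan}
Let $E\subset\CC$ be compact with connected complement. Every function that is continuous on $E$ and analytic in its interior is a uniform limit on $E$ of analytic polynomials.
\end{lem}

The last lemma of this section will allow us to pass from large inverses to actual spectrum. Arguments of this type are familiar in the theory of resonances; compare Tang and Zworski \cite{TZ}.

\begin{lem}\label{propagation}
Let $S_1,S_2,\ldots$ be bounded operators on a Hilbert space $\mathcal H$, let $\mathcal M$ be a closed subspace of finite codimension $N\geqslant 1$, and let $b,c,\rho>0$. Put $J=[-b,0]$, and assume that for every $j$:
\begin{enumerate}
\item[(a)] $\|(S_j-\lambda)f\|\geqslant c\|f\|$ for all $f\in\mathcal M$ and $\lambda\in J$;
\item[(b)] $S_j-\lambda$ is invertible whenever $\dist(\lambda,J)<\rho$.
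\end{enumerate}
If $\sup_j\|(S_j+b)^{-1}\|<\infty$, then $\sup_j\|S_j^{-1}\|<\infty$.
\end{lem}

\begin{proof}
We may assume $\rho\leqslant c/2$. Let $\lambda\in J$, put $R_j=(S_j-\lambda)^{-1}$, and suppose that $C=\sup_j\|R_j\|<\infty$. It suffices to bound $\|(S_j-\lambda-t)^{-1}\|$ uniformly in $j$ and $|t|\leqslant\rho/2$, because finitely many steps of length at most $\rho/2$ lead from $-b$ to $0$.

The closed subspace $(S_j-\lambda)\mathcal M$ has codimension $N$. Let $Y_j\colon\CC^N\to\mathcal H$ be an isometry onto its orthogonal complement, and write
$$R_j=B_j+X_jY_j^*,\qquad B_j=R_j(I-Y_jY_j^*),\qquad X_j=R_jY_j .$$
Then $\|X_j\|\leqslant C$, and $\|B_j\|\leqslant 1/c$ by (a). For $|t|<\rho$ the operator $Z_j(t)=(I-tB_j)^{-1}$ has norm at most $2$, and
\begin{equation}\label{factor}
S_j-\lambda-t=(S_j-\lambda)(I-tB_j)\big(I-tZ_j(t)X_jY_j^*\big).
\end{equation}
By (b) the last factor is invertible. Hence so is the $N\times N$ matrix $D_j(t)=I-tY_j^*Z_j(t)X_j$, and the inverse of that factor is
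$$I+tZ_j(t)X_jD_j(t)^{-1}Y_j^* .$$
The function $\det D_j(t)$ is analytic and zero-free for $|t|<\rho$, equals $1$ at $t=0$, and is bounded by $L=(1+2\rho C)^N$. Harnack's inequality for $\log(L/|\det D_j|)$ gives $|\det D_j(t)|\geqslant L^{-2}$ for $|t|\leqslant\rho/2$. By Cramer's rule the matrices $D_j(t)^{-1}$ are uniformly bounded there, and \eqref{factor} yields the required bound.
\end{proof}

\section{Main Results}

Our main results are the following two theorems and their corollary.

\begin{thm}\label{Positive}
Let $\alpha>-1$ and $h\in H^\infty$. If $\inf_{z\in\DD}|\overline{z}+h(z)|>0$, then $T_{\overline{z}+h}$ is invertible on $A^2_\alpha$.
\end{thm}

\begin{thm}\label{Negative}
Let $\alpha>-1$ and $0<\varepsilon<\pi/2$. There is a harmonic polynomial $\varphi$ such that
$$\varphi(z)\neq 0\quad\text{and}\quad|\arg\varphi(z)|<\frac{\pi}{2}+\varepsilon\qquad\text{for all } z\in\overline{\DD},$$
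and $T_\varphi$ has a nontrivial kernel on $A^2_\alpha$.
\end{thm}

\begin{cor}\label{NotFredholm}
For each $\alpha>-1$ there is a bounded harmonic function $\Phi$ on $\DD$ with $\inf_{\DD}|\Phi|>0$ such that $T_\Phi$ is not semi-Fredholm on $A^2_\alpha$.
\end{cor}

The angle $\pi/2$ in Theorem \ref{Negative} is optimal. Indeed, let $\varphi$ be a harmonic polynomial with $\varphi\neq0$ and $\re\varphi\geqslant0$ on $\overline{\DD}$. Either $\re\varphi>0$ on $\DD$, or $\re\varphi\equiv0$ and $\im\varphi$ has constant sign. In both cases $\langle T_\varphi f,f\rangle\neq0$ for $f\neq0$, so $T_\varphi$ is invertible by Lemma \ref{Fredholm}.

Theorem \ref{Positive} needs one lemma. It is a form of the extremal argument in \cite{WZ} that requires no boundary regularity.

\begin{lem}\label{point}
For every nonzero $f\in A^2_\alpha$ there is a point $w\in\DD$ such that $f(w)\neq0$ and $(T_{\overline{z}}f)(w)=\overline{w}f(w)$.
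\end{lem}

\begin{proof}
Put $s=\alpha+1>0$, write $f=\sum_k f_kz^k$, and let $G=\sum_k f_kz^k/(k+s)$. By \eqref{basic},
$$f=zG'+sG,\qquad T_{\overline{z}}f=G'.$$
Hence $|G'(z)|\leqslant\|f\|\,\|K_z\|=\|f\|(1-|z|^2)^{-(s+1)/2}$. Integrating along radii, we see that $(1-|z|^2)^s|G(z)|^2\to0$ as $|z|\to1$. This function therefore attains a positive maximum at some $w\in\DD$, and differentiation gives
$$G'(w)=\frac{s\overline{w}\,G(w)}{1-|w|^2}.$$
It follows that $f(w)=sG(w)/(1-|w|^2)\neq0$ and $G'(w)=\overline{w}f(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Positive}]
Let $\varphi=\overline{z}+h$. If $f\neq0$ and $w$ is given by Lemma \ref{point}, then $(T_\varphi f)(w)=\varphi(w)f(w)\neq0$. So $T_\varphi$ is injective, and it remains to show that it is Fredholm of index $0$.

We have $1+zh=z\varphi+(1-|z|^2)$. Since $|\varphi|$ is bounded below on $\DD$, the function $1+zh$ is bounded away from zero near $\TT$. On circles close to $\TT$ it has the same winding number as $z\varphi$, namely $1$. Thus $1+zh=(z-z_0)h_1$ with $z_0\in\DD$ and $h_1$ invertible in $H^\infty$, so $T_{1+zh}$ is Fredholm of index $-1$. By Lemma \ref{Fredholm}, the same is true of
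$$T_\varphi T_z=T_{1+zh}-T_{1-|z|^2}.$$
As $T_z$ is Fredholm of index $-1$, the operator $T_\varphi$ is Fredholm of index $0$.
\end{proof}

We turn to Theorem \ref{Negative}. The plan is to build a zero-free harmonic function $\psi$, unbounded at $z=1$, for which $1-z$ plays the role of a null vector. The Toeplitz operators of the dilates of $\psi$ then cannot have uniformly bounded inverses, and Lemma \ref{propagation} turns this into an eigenvalue outside the range of the symbol.

Put
$$\nu=\alpha+3>2,\qquad \gamma=\frac{\nu-1}{\nu-2},\qquad W(z)=\frac1{1-z}.$$
We have $\cos(\pi/\nu)<(\nu-2)^{1/\nu}$. This is clear for $\nu\geqslant3$, while for $2<\nu<3$,
$$\cos\frac{\pi}{\nu}=\sin\frac{\pi(\nu-2)}{2\nu}<\nu-2<(\nu-2)^{1/\nu}.$$
So we can fix $\mu>0$ with
\begin{equation}\label{mu}
\frac{\nu}{\nu-2}\cos\frac{\pi}{\nu}+\mu<\frac{\nu}{\nu-2}(\nu-2)^{1/\nu}.
\end{equation}
Using the principal branch of the power, define on $\overline{\DD}\setminus\{1\}$
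$$H=(1+\ii\mu)W^\nu+\Big(\frac{\nu}{\nu-2}-\ii\mu\Big)W-\gamma .$$
For the classical Bergman space one may take $H=(1+\ii)W^3+(3-\ii)W-2$. Since $W(0)=W'(0)=1$,
\begin{equation}\label{Hjet}
H(0)=\gamma,\qquad H'(0)=\nu\gamma+\ii(\nu-1)\mu .
\end{equation}
Consider the compact set
$$E=\{1\}\cup\big\{z\in\overline{\DD}\setminus\{1\}:\re H(z)\geqslant0\big\}.$$

\begin{lem}\label{connected}
The set $\CC\setminus E$ is connected.
\end{lem}

\begin{proof}
We work in the variable $w=W(z)$, in which the exterior of $\overline{\DD}$ becomes $\{w\neq0:\re w<1/2\}$. For $w=te^{\ii\theta}$ with $|\theta|\leqslant\pi/2$, the formula for $\re H$ reads
$$F(t,\theta)=c_1(\theta)t^\nu+c_2(\theta)t-\gamma,$$
where
$$c_1(\theta)=\cos\nu\theta-\mu\sin\nu\theta,\qquad c_2(\theta)=\frac{\nu}{\nu-2}\cos\theta+\mu\sin\theta .$$
Let $w_0=t_0e^{\ii\theta_0}$ satisfy $\re w_0\geqslant1/2$ and $F(t_0,\theta_0)<0$. It is enough to join $w_0$ to a point with $\re w<1/2$ by a path in $\{w\neq0:\re w\geqslant0\}$ on which $F<0$.

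Suppose first that $\theta\in[-\pi/2,\pi/2]$ is an odd multiple of $\pi/\nu$. Then $c_1(\theta)=-1$, and \eqref{mu} gives $c_2(\theta)<c_*:=\nu(\nu-2)^{1/\nu-1}$. Since
$$\max_{t\geqslant0}(c_*t-t^\nu)=(\nu-1)(c_*/\nu)^{\nu/(\nu-1)}=\gamma,$$
we have $F<0$ on the whole ray with argument $\theta$.

Now $F(\cdot,\theta_0)$ is negative at $0$ and at $t_0$. It is convex if $c_1(\theta_0)\geqslant0$ and concave otherwise. Hence either it is negative on $[0,t_0]$, in which case we move radially inward, or else $c_1(\theta_0)<0$ and it is negative on $[t_0,\infty)$.

In the second case, let $\Theta\subset\mathbb R$ be the maximal interval containing $\theta_0$ on which $c_1<0$. Because $c_1$ is a sinusoid of period $2\pi/\nu$ with $c_1(\pi/\nu)=-1$, the interval $\Theta$ contains an odd multiple $\theta_1$ of $\pi/\nu$. Let $\theta_2$ be the point of $[-\pi/2,\pi/2]$ nearest to $\theta_1$. Then $c_1<0$ on the closed interval between $\theta_0$ and $\theta_2$, so $F(R,\theta)<0$ on that interval for some large $R>t_0$. We move radially to $Re^{\ii\theta_0}$ and then along the circle to $Re^{\ii\theta_2}$. If $|\theta_2|=\pi/2$ we have arrived. Otherwise $\theta_2=\theta_1$, and we finish by moving inward along the ray with argument $\theta_1$.
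\end{proof}

\begin{lem}\label{polynomial}
There is an analytic polynomial $p$ with $p'(0)=\nu p(0)$ and $\re p>0$ on $E$.
\end{lem}

\begin{proof}
For $\re\xi>\gamma$ let $k=1/(H-\gamma+\xi)$, with $k(1)=0$. This function is continuous on $E$, analytic in the interior of $E$, and satisfies $\re k\geqslant0$ on $E$. By \eqref{Hjet}, $0$ is an interior point of $E$ and
\begin{equation}\label{kjet}
\re\big[k'(0)-\nu k(0)\big]=-\frac1{|\xi|^2}\Big(\re\big[H'(0)\overline{\xi}/\xi\big]+\nu\re\xi\Big).
\end{equation}
As $\xi$ runs over the line $\re\xi=\gamma$, the quotient $\overline{\xi}/\xi$ runs over $\TT\setminus\{-1\}$. Since $H'(0)$ is not real, some $\xi_0$ on this line satisfies $H'(0)\overline{\xi_0}/\xi_0=-|H'(0)|$. At $\xi_0$ the expression in parentheses equals $\nu\gamma-|H'(0)|$, which is negative because $\mu>0$. We fix $\xi$ slightly to the right of $\xi_0$, so that \eqref{kjet} is positive.

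By Lemmas \ref{Mergelyan} and \ref{connected}, there are polynomials $p_j\to k$ uniformly on $E$, and then $p_j'(0)\to k'(0)$. For large $j$, the polynomial $p=p_j+p_j'(0)/\nu-p_j(0)$ has both required properties.
\end{proof}

We can now define $\psi$. Fix $p$ as in Lemma \ref{polynomial} and put $u=\re p$. Choose $\eta\in(0,1)$ with $u>2\eta$ on $E$, and let $b=2+\max_{\overline{\DD}}|u|$. For $M>0$ set
$$h=p(0)W^\nu+\frac{\ii M}{2}H,\qquad g=p-h,\qquad Q=2h-p,\qquad \psi=\overline{g}+h .$$
Then $\psi=u+\ii v$ on $\overline{\DD}\setminus\{1\}$, where
$$v=\im Q=M\re H+\im\big[2p(0)W^\nu-p\big].$$
The compact set $\{z\in\overline{\DD}:u(z)\leqslant2\eta\}$ is disjoint from $E$. On it, $\re H$ is bounded above by a negative constant and $W$ is bounded. We may therefore fix $M$ so large that
\begin{equation}\label{range}
v(z)\leqslant-3-b\cot\varepsilon\qquad\text{whenever } z\in\overline{\DD}\text{ and }u(z)\leqslant2\eta,
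\end{equation}
and also that the number $\kappa=p(0)+\frac{\ii M}{2}(1+\ii\mu)$ has $\im\kappa>0$.

From $p'(0)=\nu p(0)$ and \eqref{Hjet} we obtain
$$\overline{g(0)}=\frac{\ii M}{2}\gamma,\qquad \beta:=\frac{\overline{g'(0)}}{\alpha+2}=\frac{\ii M}{2}\Big(\frac{\nu}{\nu-2}-\ii\mu\Big),$$
and hence
\begin{equation}\label{hform}
h=\kappa W^\nu+\beta W-\overline{g(0)} .
\end{equation}
In particular, $|\psi|$ and $|Q|$ are $O(|1-z|^{-\nu})$ on $\overline{\DD}\setminus\{1\}$.

For $0<r<1$ we write $\psi_r(z)=\psi(rz)$, and similarly for $g,h,Q,u,v$. By \eqref{basic},
$$T_{\overline{g_r}}(1-rz)=\overline{g(0)}(1-rz)-r^2\beta .$$
Adding $(1-rz)h_r$ and using \eqref{hform}, we arrive at the key identity
\begin{equation}\label{key}
T_{\psi_r}(1-rz)=\kappa K_r+(1-r^2)\beta .
\end{equation}

\begin{lem}\label{blowup}
There is no sequence of values $r\to1$ along which the operators $T_{\psi_r}$ are invertible with uniformly bounded inverses.
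\end{lem}

\begin{proof}
Suppose there is such a sequence. For $r$ in it, define $x_r\in A^2_\alpha$ by $T_{\psi_r}^*x_r=1$. The norms $\|x_r\|$ are bounded, and by \eqref{key},
$$1=\langle1-rz,1\rangle=\langle T_{\psi_r}(1-rz),x_r\rangle=\kappa\,\overline{x_r(r)}+(1-r^2)\beta\,\overline{x_r(0)} .$$
Thus $|x_r(r)|\to1/|\kappa|$. We obtain a contradiction by showing that $x_r(r)\to0$. The positive constants $C_1,c_3,c_4$ below do not depend on $r$.

Testing against $Q_rx_r\in A^2_\alpha$ gives
$$\int_\DD\psi_rQ_r|x_r|^2dA_\alpha=\langle T_{\psi_r}(Q_rx_r),x_r\rangle=\langle Q_rx_r,1\rangle=Q(0)x_r(0).$$
We take real parts. Since $\re(\psi Q)=u\re Q-v^2$ and $u$ is bounded,
\begin{equation}\label{upper}
\int_\DD v_r^2|x_r|^2dA_\alpha=\int_\DD u_r(\re Q_r)|x_r|^2dA_\alpha-\re\big[Q(0)x_r(0)\big]\leqslant C_1(1-r)^{-\nu}.
\end{equation}

For a lower bound, let $z=r+(1-r)\zeta$ with $|\zeta|\leqslant1/2$. Then $1-rz=(1-r)(1+r-r\zeta)$, so \eqref{hform} gives
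$$(1-r)^\nu v_r(z)\longrightarrow\im\big[2\kappa(2-\zeta)^{-\nu}\big]\qquad(r\to1)$$
uniformly in $\zeta$. The limit is positive at $\zeta=0$. Hence there is $\tau\in(0,1/2)$ such that, for $r$ near $1$, we have $v_r\geqslant c_3(1-r)^{-\nu}$ on the disk $|z-r|<\tau(1-r)$. On this disk $1-|z|^2$ is comparable to $1-r$. The sub-mean value inequality for $|x_r|^2$ now yields
$$\int_\DD v_r^2|x_r|^2dA_\alpha\geqslant c_4(1-r)^{-2\nu+\alpha+2}|x_r(r)|^2=c_4(1-r)^{-\nu-1}|x_r(r)|^2 .$$
Comparison with \eqref{upper} gives $|x_r(r)|^2=O(1-r)$, as claimed.
\end{proof}

The next lemma provides hypothesis (a) of Lemma \ref{propagation}. Let $\mathcal M_N$ be the subspace of functions in $A^2_\alpha$ that vanish at $0$ to order at least $N$.

\begin{lem}\label{lower}
There are $s\in(0,1)$, $N\geqslant1$ and $c>0$ such that
$$\|(T_{\psi_r}-\lambda)f\|\geqslant c\|f\|$$
for all $r\in[s,1)$, $\lambda\in[-b,0]$ and $f\in\mathcal M_N$.
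\end{lem}

\begin{proof}
Let $\chi=\max\{2\eta-u,0\}$ on $\TT$. This continuous function vanishes near $1$, because $1\in E$. By \eqref{range}, $v\leqslant-1$ wherever $\chi>0$. Hence
$$\re\big[(1+\ii\chi)\psi\big]=u-\chi v\geqslant u+\chi\geqslant2\eta\qquad\text{on }\TT\setminus\{1\}.$$
Fix an integer $m>\nu$. Approximate the continuous function $-\ii\chi/(1-z)^m$ uniformly on $\TT$ by a polynomial $\ell$ in $z$ and $1/z$, and put
$$q=1+(1-z)^m\ell .$$
Because $(1-z)^m\psi$ is bounded, a close enough approximation ensures that $\re q>0$ on $\TT$ and $\re(\overline{q}\psi)\geqslant3\eta/2$ on $\TT\setminus\{1\}$. Moreover, $(1-z)^m\psi\to0$ as $z\to1$. Thus $\re(\overline{q}\psi)$ extends continuously to $\overline{\DD}\setminus\{0\}$, with value $u(1)>2\eta$ at $1$. So there is $s\in(0,1)$ such that $\re q>0$ and $\re(\overline{q}\psi)\geqslant\eta$ for $s^2\leqslant|z|<1$.

Let $r\in[s,1)$ and $\lambda\in[-b,0]$, and put $q_r(z)=q(rz)$. Then
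$$\re\big[\overline{q_r}(\psi_r-\lambda)\big]\geqslant\eta\qquad(s\leqslant|z|<1).$$
Choose an integer $d\geqslant0$ for which $z^dq$ is an analytic polynomial. There is a constant $C$, independent of $r$ and $\lambda$, such that
$$|q_r|\leqslant C|z|^{-d}\quad(0<|z|<1),\qquad \eta+|q_r(\psi_r-\lambda)|\leqslant C|z|^{-2d}\quad(0<|z|<s).$$
For $N>d$ and $f\in\mathcal M_N$, orthogonality of the monomials gives
$$\int_{|z|<s}|z|^{-2d}|f|^2dA_\alpha\leqslant\delta_N\|f\|^2,\qquad \delta_N=\sup_{k\geqslant N}\frac{s^{2k-2d}}{\|z^k\|^2}.$$
Since $\|z^k\|^{-2}$ grows polynomially, $\delta_N\to0$. Fix $N>d$ with $C\delta_N\leqslant\eta/2$. For $f\in\mathcal M_N$ the function $q_rf$ is analytic, with $\|q_rf\|^2\leqslant C^2(s^{-2d}+\delta_N)\|f\|^2$, and
$$\re\big\langle(T_{\psi_r}-\lambda)f,q_rf\big\rangle=\int_\DD\re\big[\overline{q_r}(\psi_r-\lambda)\big]|f|^2dA_\alpha\geqslant(\eta-C\delta_N)\|f\|^2\geqslant\frac{\eta}{2}\|f\|^2 .$$
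The Cauchy--Schwarz inequality completes the proof.
\end{proof}

With these lemmas in hand we can produce the counterexample.

\begin{proof}[Proof of Theorem \ref{Negative}]
Let $s,N,c$ be as in Lemma \ref{lower}, and take $r_j\in[s,1)$ with $r_j\to1$. Each $\psi_{r_j}$ is harmonic near $\overline{\DD}$, so there are harmonic polynomials $\varphi_j$ with
$$\max_{\overline{\DD}}|\varphi_j-\psi_{r_j}|\leqslant\min\{\eta,\ c/2,\ 1/j\}.$$
Put $S_j=T_{\varphi_j}$ and $J=[-b,0]$. By Lemma \ref{lower}, hypothesis (a) of Lemma \ref{propagation} holds on $\mathcal M_N$ with the constant $c/2$. Also $\re(\varphi_j+b)\geqslant1$, so $S_j+b$ is invertible and $\|(S_j+b)^{-1}\|\leqslant1$.

Suppose that hypothesis (b) holds with $\rho=\eta$. Then $\sup_j\|S_j^{-1}\|<\infty$. Since $\|S_j-T_{\psi_{r_j}}\|\to0$, the operators $T_{\psi_{r_j}}$ are invertible with uniformly bounded inverses for large $j$. This contradicts Lemma \ref{blowup}. Hence there are $j$ and $\lambda\in\CC$ with $\dist(\lambda,J)<\eta$ such that $T_\varphi$ is not invertible, where
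$$\varphi=\varphi_j-\lambda .$$

We now locate the values of $\varphi$. Note that $\re\lambda<\eta$ and $|\im\lambda|<\eta$. Let $z\in\overline{\DD}$. If $u(r_jz)>2\eta$, then $\re\varphi(z)>0$. If $u(r_jz)\leqslant2\eta$, then \eqref{range} and the definition of $b$ give
$$\im\varphi(z)<-b\cot\varepsilon,\qquad\re\varphi(z)\geqslant-b .$$
In either case $\varphi(z)\neq0$ and $|\arg\varphi(z)|<\pi/2+\varepsilon$. By Lemma \ref{Fredholm}, $T_\varphi$ is Fredholm of index $0$. Since it is not invertible, its kernel is nontrivial.
\end{proof}

Finally, we obtain the corollary by placing infinitely many copies of $\varphi$ far apart.

\begin{proof}[Proof of Corollary \ref{NotFredholm}]
Take $\varphi$ from Theorem \ref{Negative}, multiplied by a constant so that $\varphi(1)=1$, and let $\delta=\min_{\overline{\DD}}|\varphi|>0$. The map $\omega(z)=\ii(1+z)/(1-z)$ sends $\DD$ onto the upper half-plane $\Pi$. The function $\phi=\varphi\circ\omega^{-1}-1$ is bounded and harmonic on $\Pi$, and $|\phi(w)|\leqslant C/|w|$ for some $C>0$.

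Put $t_k=2^kR$ for $k\geqslant1$, where $R=8C/\delta$. Let $w\in\Pi$, and let $t_j$ be a term of this sequence nearest to $w$. For $k\neq j$ we have
$$|w-t_k|\geqslant\tfrac12|t_k-t_j|\geqslant\tfrac14\,2^{\max\{j,k\}}R .$$
Therefore
\begin{equation}\label{tail}
\sum_{k\neq j}|\phi(w-t_k)|\leqslant\frac{4C}{R}\,(j+1)2^{-j}\leqslant\frac{\delta}{2}.
\end{equation}
The series
$$\Phi(z)=1+\sum_{k\geqslant1}\phi\big(\omega(z)-t_k\big)$$
converges locally uniformly, and by \eqref{tail} it defines a bounded harmonic function with $|\Phi|\geqslant\delta/2$ on $\DD$. Let $\sigma_j(z)=\omega^{-1}(\omega(z)+t_j)$, an automorphism of $\DD$. For fixed $z$ and large $j$, the term nearest to $\omega(z)+t_j$ is $t_j$. So \eqref{tail} also shows that $\Phi\circ\sigma_j\to\varphi$ pointwise and boundedly.

The operators $U_jf=(f\circ\sigma_j)(\sigma_j')^{(\alpha+2)/2}$ are unitary on $A^2_\alpha$, and $U_jT_\Phi U_j^*=T_{\Phi\circ\sigma_j}$. Since $\sigma_j'\to0$ pointwise, $\langle U_jf,K_z\rangle\to0$ for every polynomial $f$ and every $z\in\DD$. Hence $U_j\to0$ and $U_j^*\to0$ weakly. If $f$ is a unit vector in $\ker T_\varphi$, then the unit vectors $U_j^*f$ tend weakly to $0$, while
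$$\|T_\Phi U_j^*f\|=\|T_{\Phi\circ\sigma_j-\varphi}f\|\leqslant\|(\Phi\circ\sigma_j-\varphi)f\|\longrightarrow0 .$$
Thus $T_\Phi$ cannot have both closed range and a finite-dimensional kernel. Since $T_\varphi$ has index $0$, we also have $\ker T_\varphi^*\neq\{0\}$, and the same argument applies to $T_\Phi^*$. So $T_\Phi$ is not semi-Fredholm.
\end{proof}

\end{document}
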